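\documentclass[a4paper,12pt,leqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Xbar}{\bar{\cX}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\bb}{\mathbf{b}}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{On the distribution of Jacobi sums\\ beyond the square-root barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
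The equidistribution theorems of Katz--Zheng, Lu--Zheng--Zheng and Xi for
Jacobi sums over $\F_q$ need a set of more than $q^{1/2}$ characters, and
they do not see arcs shorter than $q^{-1/2}$. We pass both limits when the
number of variables grows. Jacobi sums in $k$ characters of order dividing an
even integer $d$ have discrepancy at most $1/h+4e^{-k/16}$, where $h$ is the
order of $4$ modulo $d$-th powers. No relation between the sizes of $d$ and
$q$ is needed. For almost all primes $p$, the full family in
$k\ge(\ln p)^{1+\epsilon}$ variables has discrepancy at most
$p^{-1+\epsilon}$. For two sets of small doubling, we show that it is enough
for the product set to be large compared with $q^{1/2}$. This gives the sharp
threshold for two subgroups. Under the generalized Riemann hypothesis we
remove the threshold for a single subgroup, for most primes.
\end{abstract}

\section{Introduction}
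Write $\Xbar$ for the group of multiplicative characters of a finite field
$\F_q$, write $\bone$ for its identity, and put
$\cX=\Xbar\setminus\{\bone\}$. For a divisor $d\ge2$ of $q-1$, let $\Xbar_d$
be the subgroup of order $d$ and put $\cX_d=\Xbar_d\setminus\{\bone\}$. The
dual of $\Xbar_d$ is the cyclic group $Q_d=\F_q^\times/(\F_q^\times)^d$. If
$m\ge 2$ and the characters $\chi_1,\dots,\chi_m$ and their product are
nontrivial, then the normalized Jacobi sum
\[
j(\chi_1,\dots,\chi_m)=q^{-(m-1)/2}
\sum_{\substack{a_1,\dots,a_m\in\F_q^\times\\a_1+\dots+a_m=1}}
\chi_1(a_1)\dotsm\chi_m(a_m)
\]
lies on the unit circle. We study the multiset
\begin{equation}\label{e.seq}
\{j(\chi_1,\dots,\chi_m)\}_{\chi_i\in\cA_i,\ \chi_1\dotsm\chi_m\ne\bone}.
\end{equation}
Throughout, the $\cA_i$ are nonempty subsets of $\cX$ and $A_i=\#\cA_i$.

Katz and Z.~Zheng \cite{KZ} proved that \eqref{e.seq} becomes equidistributed
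when $m=2$ and $\cA_1=\cA_2=\cX$. Shparlinski \cite{Shp} asked what happens
for smaller sets. Lu, W.~Zheng and Z.~Zheng \cite{LZZ} obtained
equidistribution when $A_1A_2/(q\ln^2q)\to\infty$. They also showed that $k$
copies of $\cX$ give discrepancy $O_k(q^{-k/(2k+2)})$. Later work of Xi
\cite{Xi} and of Lu and W.~Zheng \cite{LZ} covers the case where
$A_1\ge q^{1/2+\epsilon}$ and $A_2$ exceeds a suitable power of $\ln q$, and
the case $A_1A_2/q\to\infty$.

The square root of $q$ limits these results in two ways. First, one of the
sets must have more than $q^{1/2}$ elements. Some such hypothesis is needed:
if $q=r^2$ and all the sets lie in $\cX_{r+1}$, then the substitution
$a_i\mapsto a_i^r$ shows that every sum in \eqref{e.seq} is real. Over a prime
field, the bound of Garc\'ia and Voloch \cite{GV} for Fermat curves gives
cancellation over $\cX_d\times\cX_d$ once $d/q^{1/4}\to\infty$, but only in
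the first moment. Second, all the discrepancy bounds exceed $q^{-1/2}$. The
reason is that Deligne's bound for Kloosterman sums of rank $n$ becomes
trivial for $n>q^{1/2}$.

Our aim is to prove equidistribution beyond these two limits. We measure it as
follows.

\begin{definition}
For a multiset of $N\ge1$ points on the unit circle, the \emph{discrepancy} is
the supremum over arcs $I$ of $\bigl|N_I/N-|I|\bigr|$. Here $N_I$ counts the
points in $I$, and the circle has length $1$. The empty multiset has
discrepancy $1$.
\end{definition}

The discrepancy of \eqref{e.seq} is written $D(\cA_1,\dots,\cA_m)$. For
$m\ge0$ and $k\ge1$ with $m+k\ge2$, we put
\[
D_{k,d}(\cA_1,\dots,\cA_m)=D(\cA_1,\dots,\cA_m,\cX_d,\dots,\cX_d),
\]
with $k$ copies of $\cX_d$. For $m=0$ we write $D_{k,d}$. Thus $D_{k,q-1}$ is
the quantity $D_k$ of \cite{LZZ}.

\begin{theorem}\label{t.1}
Let $d\ge2$ divide $q-1$ and let $y\ge2$. Let $h$ be the order of the subgroup
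of $Q_d$ generated by the elements $\ell^\ell$, where $\ell\le y$ runs through
the prime divisors of $d$. Then
\begin{equation}\label{e.1}
D_{k,d}(\cA_1,\dots,\cA_m)\le\frac1h+4\exp\Bigl(-\frac{k}{4y^2}\Bigr).
\end{equation}
\end{theorem}

The field enters \eqref{e.1} only through $h$. For example, if $2$ is a
primitive root modulo the prime $q$, then every even divisor $d$ of $q-1$
satisfies
\[D_{k,d}\le 2/d+4e^{-k/16}.\]
This tends to $0$ however slowly $d$ and $k$ grow in comparison with $q$. Up
to sign, the sums in question are the normalized Frobenius eigenvalues of the
Fermat hypersurface $x_1^d+\dots+x_k^d=x_0^d$. Remark~\ref{r.lower} shows that
the term $1/h$ is optimal up to a constant factor.

For most primes the number $h$ can be bounded from below. We obtain two
unconditional consequences.

\begin{cor}\label{c.1}
Fix $r\ge1$ distinct primes $\ell_1,\dots,\ell_r\le y$ and
$0<\epsilon<\frac12$. All but $O(X^{1-\epsilon})$ primes $p\le X$ have the
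following property. For $q=p$, for every divisor $d$ of $p-1$ that is a
multiple of $\ell_1\dotsm\ell_r$, and for every $k\ge2$,
\[
D_{k,d}\le d^{-1}p^{\frac1{r+1}+\epsilon}+4\exp\Bigl(-\frac{k}{4y^2}\Bigr).
\]
\end{cor}

\begin{cor}\label{c.2}
Let $\epsilon>0$. For $q=p$ in a set of primes of density one, we have
$D_k\le p^{-1+\epsilon}$ for all $k\ge(\ln p)^{1+\epsilon}$.
\end{cor}

The exponent in Corollary~\ref{c.2} approaches $1$, whereas the exponents
$k/(2k+2)$ of \cite{LZZ} approach $\frac12$.

We turn to a fixed number of variables. For sets of small doubling, the size
condition can be moved from the sets to their product
$\cA_1\cA_2=\{\chi_1\chi_2\mid\chi_i\in\cA_i\}$. Implied constants are
absolute unless stated otherwise.

\begin{theorem}\label{t.2}
Let $m\ge2$ and suppose that $\#(\cA_i\cA_i)\le\kappa A_i$ for $i=1,2$. Then
\begin{equation}\label{e.2}
D(\cA_1,\dots,\cA_m)\ll\kappa^6\Delta^{1/5},\qquad
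\Delta=\frac1{A_1}+\frac1{A_2}+\frac{q^{1/2}}{\#(\cA_1\cA_2)}.
\end{equation}
\end{theorem}

For example, two progressions of length $q^{1/4+\epsilon}$ suffice if their
pairwise products are distinct. Small doubling has been used before to cross
the square-root barrier for double character sums, notably by Chang
\cite{Chang}. That work relies on the ring structure of $\F_p$, while our
proof uses only the group law of $\Xbar$.

\begin{cor}\label{c.3}
For all divisors $d_1,d_2\ge2$ of $q-1$,
\[
D(\cX_{d_1},\cX_{d_2})\ll
\Bigl(\frac{q^{1/2}}{\operatorname{lcm}(d_1,d_2)}\Bigr)^{1/7}.
\]
\end{cor}

So the Jacobi sums of the curve $x_1^{d_1}+x_2^{d_2}=1$ equidistribute
whenever $\operatorname{lcm}(d_1,d_2)/q^{1/2}\to\infty$. The example $q=r^2$,
$\operatorname{lcm}(d_1,d_2)=r+1$ shows that this threshold is sharp.

Our last result is conditional. By GRH we mean the Riemann hypothesis for the
$L$-functions of unitary Hecke characters of cyclotomic fields.

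\begin{theorem}\label{t.3}
Assume GRH and let $\epsilon>0$. There are an integer $d_0$ and a set of
primes of lower density at least $1-\epsilon$ with the following property. If
$q=p$ is in this set, $d\ge d_0$ divides $p-1$, $m\ge2$, and
$\cA_1,\dots,\cA_m\subseteq\cX_d$ satisfy $A_1A_2\ge\epsilon d^2$, then
$D(\cA_1,\dots,\cA_m)\le\epsilon$.
\end{theorem}

These theorems fall short of what one expects over prime fields, namely
equidistribution for any two sets of size $p^\epsilon$ and for all large $p$.
We do not prove this even for $\cA_1=\cA_2=\cX_d$.

All the proofs bound moments and apply the Erd\H os--Tur\'an inequality. The
new ingredient in Theorem~\ref{t.1} is that the Hasse--Davenport product
formula takes the place of Deligne's bound. This formula appears in the work
of Rojas-Le\'on \cite{RL} as an obstruction to the independence of Gauss sums.
We use the root of unity that it contains to keep the Gauss sums from
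clustering. Section~\ref{s.2} contains this argument and three further lemmas.
Section~\ref{s.3} treats the moments. Section~\ref{s.4} derives the results
above and shows that \eqref{e.1} is sharp in $h$.

\section{Key lemmas}\label{s.2}
Fix a nontrivial additive character $\psi$ and let
$G(\chi)=\sum_{a\ne0}\psi(a)\chi(a)$. Put $u(\chi)=q^{-1/2}G(\chi)$ for
$\chi\in\cX$, so that $|u(\chi)|=1$, and put $u(\bone)=0$. Then
\begin{equation}\label{e.ju}
j(\chi_1,\dots,\chi_m)=u(\chi_1)\dotsm u(\chi_m)\,
\overline{u(\chi_1\dotsm\chi_m)}
\end{equation}
if the $\chi_i$ and their product are nontrivial. In all other cases the right
side vanishes. For $n\ge1$ and $a\in Q_d$, define
\[
S_n(a)=\sum_{\chi\in\Xbar_d}u(\chi)^n\chi(a),\qquad
s_n(q,d)=\frac1{d-1}\max_{a\in Q_d}|S_n(a)|.
\]
Clearly $s_n(q,d)\le1$. The next lemma improves this by an amount that does
not depend on $q$, $d$ or $n$.

\begin{lemma}\label{l.HD}
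Let $\ell$ be a prime divisor of $d$. If $\ell^{\ell n}$ is not a $d$-th power
in $\F_q$, then
\[s_n(q,d)\le1-(\ell+\sqrt\ell)^{-2}.\]
\end{lemma}

\begin{proof}
Fix $a$ and choose $z$ with $|z|=1$ and $zS_n(a)=|S_n(a)|$. Put
$F(\chi)=zu(\chi)^n\chi(a)$ for $\chi\in\cX_d$, and put $F(\bone)=1$. Then
$|F|=1$, and
\begin{equation}\label{e.E}
E^2:=\sum_{\chi\in\Xbar_d}|F(\chi)-1|^2=2(d-1)-2|S_n(a)|.
\end{equation}
The Hasse--Davenport product formula \cite[Theorem 11.3.5]{BEW} states that
\[
\prod_{\rho\in\Xbar_\ell}G(\chi\rho)
=\overline{\chi(\ell)}^{\,\ell}\,G(\chi^\ell)\prod_{\rho\in\cX_\ell}G(\rho).
\]
The map $\chi\mapsto\chi^\ell$ sends $\Xbar_d$ onto the subgroup $H$ of order
$d/\ell$, and its kernel is $\Xbar_\ell$. Put
$w=\prod_{\rho\in\cX_\ell}F(\rho)$. For every $\xi\in H$ we have
\begin{equation}\label{e.rel}
\overline{F(\xi)}\prod_{\chi^\ell=\xi}F(\chi)=w\,\overline{\xi(\ell)}^{\,n}.
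\end{equation}
For $\xi=\bone$ this is the definition of $w$. For $\xi\ne\bone$ it follows
from the $n$-th power of the product formula, in which each side consists of
$\ell$ Gauss sums of nontrivial characters.

Numbers of modulus one satisfy $|\prod z_i-1|\le\sum|z_i-1|$. Hence
\eqref{e.rel} gives
\begin{equation}\label{e.tri}
\bigl|w\,\overline{\xi(\ell)}^{\,n}-1\bigr|
\le|F(\xi)-1|+\sum_{\chi^\ell=\xi}|F(\chi)-1|.
\end{equation}
By hypothesis, some $\chi\in\Xbar_d$ has $\chi^\ell(\ell)^n\ne1$. Thus
$\xi\mapsto\xi(\ell)^n$ is a nontrivial character of $H$, and the squares of
the left side of \eqref{e.tri} sum over $\xi\in H$ to $2d/\ell$. As functions
of $\xi$, the two terms on the right have Euclidean norms at most $E$ and
$\sqrt\ell E$, the latter by Cauchy--Schwarz. Therefore
$\sqrt{2d/\ell}\le(1+\sqrt\ell)E$. By \eqref{e.E},
\[|S_n(a)|\le d-1-d(\ell+\sqrt\ell)^{-2}.\qedhere\]
\end{proof}

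\begin{remark}
Let $\Kl_n(a)=\sum_{a_1\dotsm a_n=a}\psi(a_1+\dots+a_n)$ for $a\ne0$. Then
$(q-1)\Kl_n(a)=\sum_{\chi\in\Xbar} G(\chi)^n\overline{\chi(a)}$. For odd $q$,
the case $\ell=2$, $d=q-1$ of the lemma gives
\[
|\Kl_n(a)|\le(\sqrt2-\tfrac12)\,q^{n/2}\qquad\text{if }4^n\ne1\text{ in }\F_q.
\]
For $n\ge q^{1/2}$ this is better than both Deligne's bound $nq^{(n-1)/2}$ and
the elementary bound $q^{n/2}$.
\end{remark}

For Theorems~\ref{t.2} and~\ref{t.3} we also need the usual cohomological
estimates.

\begin{lemma}\label{l.Katz}
Let $\alpha,\beta\in\cX$, and let $v(\chi)$ be one of
\[
u(\chi),\qquad u(\chi)\overline{u(\chi\alpha)},\qquad
u(\chi)u(\chi\alpha\beta)\overline{u(\chi\alpha)u(\chi\beta)}.
\]
For every subgroup $H$ of $\Xbar$, every $a\in\F_q^\times$ and every $n\ge1$,
\[\Bigl|\sum_{\chi\in H}v(\chi)^n\chi(a)\Bigr|\le3nq^{1/2}.\]
\end{lemma}

\begin{proof}
The indicator function of $H$ is an average of functions
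$\chi\mapsto\chi(b)$, so we may take $H=\Xbar$. Let $\alpha_1,\dots,\alpha_r$
and $\beta_1,\dots,\beta_s$ be lists of characters with no common member, with
$r+s\ge1$. The results of Deligne \cite[7.1]{Deligne} and Katz
\cite[(8.2.7), (8.2.8), Theorem 8.4.2]{Katz} on Kloosterman and hypergeometric
sums give
\[
\Bigl|\sum_{\chi\in\Xbar}\chi(a)\prod_{i=1}^rG(\chi\alpha_i)
\prod_{i=1}^s\overline{G(\chi\beta_i)}\Bigr|
\le(q-1)\max(r,s)\,q^{(r+s-1)/2}.
\]
In our three cases the lists are disjoint because $\alpha,\beta\ne\bone$, and
$\max(r,s)\le2n$. Passing from $q^{-1/2}G$ to $u$ changes at most four terms,
each by at most $q^{-1/2}$. So our sum is at most
$(2n(q-1)+4)q^{-1/2}\le3nq^{1/2}$.
\end{proof}

The next lemma provides majorants for sets of small doubling. We expand a
function on $\Xbar$ as $w(\chi)=\sum_{a\in\F_q^\times}\hat w(a)\chi(a)$.
Convolutions use counting measure, so that
$\widehat{w*w'}=(q-1)\hat w\hat w'$ and $\widehat{ww'}=\hat w*\hat w'$. We
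write $\cA^r\cA^{-s}$ for the set of products of $r$ elements of $\cA$ and $s$
inverses of elements of $\cA$. If $\#\cA^2\le\kappa\#\cA$, then the
Pl\"unnecke--Ruzsa inequality \cite[Section 6.5]{TV} reads
\begin{equation}\label{e.PR}
\#(\cA^r\cA^{-s})\le\kappa^{r+s}\#\cA.
\end{equation}

\begin{lemma}\label{l.maj}
Let $\cA\subseteq\Xbar$ have $A\ge1$ elements, with $\#\cA^2\le\kappa A$.
There are functions $w\colon\Xbar\to[0,1]$ and $W\colon\Xbar\to[0,\kappa]$,
supported on $\cA^2\cA^{-1}$ and $\cA^2\cA^{-2}$ respectively, such that $w=1$
on $\cA$ and $\sum_\chi w(\chi)\le\kappa A$. Moreover, for every
$\alpha\in\Xbar$, the function $w_\alpha(\chi)=w(\chi)w(\chi\alpha)$ satisfies
$|\widehat{w_\alpha}|\le\widehat{W^2}$ pointwise.
\end{lemma}

\begin{proof}
Take
\[
w=\frac1A\,1_{\cA^2}*1_{\cA^{-1}},\qquad
W=\frac1{2A}\bigl(1_{\cA^2}*1_{\cA^{-2}}+1_{\cA}*1_{\cA^{-1}}\bigr).
\]
Then $w(\chi)$ is the proportion of $\eta\in\cA$ with $\chi\eta\in\cA^2$, and
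the assertions on values and supports are immediate. The inequality between
the arithmetic and geometric means gives $|\hat w|\le\hat W$. Translation does
not change $|\hat w|$. Hence
$|\widehat{w_\alpha}|\le|\hat w|*|\hat w|\le\hat W*\hat W=\widehat{W^2}$.
\end{proof}

The last lemma will show that most of the Hecke characters in the proof of
Theorem~\ref{t.3} are nontrivial. For $b\in\Z/d$, put $B(b)=\{b/d\}-\frac12$
if $b\ne0$, and put $B(0)=0$. Let $\cB$ be the set of quadruples
$\bb=(b_1,\dots,b_4)$ of nonzero elements of $\Z/d$ with $b_1+b_2=b_3+b_4$.
For $\bb\in\cB$ and $t\in(\Z/d)^\times$, let
\[\tau_\bb(t)=B(tb_1)+B(tb_2)-B(tb_3)-B(tb_4)\in\{-1,0,1\}.\]

\begin{lemma}\label{l.type}
The function $\tau_\bb$ vanishes identically for only $O(d^{5/2})$ elements
$\bb\in\cB$.
\end{lemma}

\begin{proof}
Put $C(b,b')=\varphi(d)^{-1}\sum_tB(tb)B(tb')$, where $t$ runs over
$(\Z/d)^\times$. If $b$ has order $d'\ge3$, then $B(tb)$ takes
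$\varphi(d')\ge2$ values equally often, and these values are at least $1/d'$
apart. Hence
\begin{equation}\label{e.diag}
C(b,b)\ge\frac{\varphi(d')^2-1}{12d'^2}\ge\frac{\varphi(d)^2}{16d^2}.
\end{equation}

We have $B(b)=\sum_{v\in\Z/d}c_ve^{2\pi ivb/d}$, where $c_0=0$ and
$c_v\ll1/|v|$ for $0<|v|\le d/2$. For fixed $b$, the function
$b'\mapsto C(b,b')$ has Fourier coefficients
$c'_v=\varphi(d)^{-1}\sum_tB(tb)c_{v/t}$. Thus $\sum_v|c'_v|\ll\ln d$. If
$\gcd(v,d)=g$, then $v/t$ runs uniformly through $\varphi(d/g)$ multiples of
$g$. Therefore
\[c'_v\ll\frac{\ln d}{g\,\varphi(d/g)}\le\frac{\ln d}{\varphi(d)}.\]
Parseval's identity now gives
\begin{equation}\label{e.off}
\sum_{b'\in\Z/d}C(b,b')^2\ll\frac{d\ln^2d}{\varphi(d)}.
\end{equation}

At most $2d^2$ elements of $\cB$ have $2b_1=0$. Suppose that $2b_1\ne0$ and
$\tau_\bb=0$. Then $C(b_1,b_1)=C(b_1,b_3)+C(b_1,b_4)-C(b_1,b_2)$. By
\eqref{e.diag}, some $i\ge2$ has $|C(b_1,b_i)|\ge\varphi(d)^2/(48d^2)$. Given
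$b_1$ and $i$, \eqref{e.off} leaves
$O((d/\varphi(d))^5\ln^2d)=O(d^{1/2})$ choices for $b_i$. There are then at
most $d$ choices for the other two entries.
\end{proof}

\section{Moments of Jacobi sums}\label{s.3}
Let $M^{(n)}(\cA_1,\dots,\cA_m)$ be the sum of the $n$-th powers of the
elements of \eqref{e.seq}. We define $M^{(n)}_{k,d}(\cA_1,\dots,\cA_m)$ by
appending $k$ copies of $\cX_d$, as for the discrepancy.

\begin{theorem}\label{t.m1}
For $n\ge1$ we have
\begin{equation}\label{e.m11}
|M^{(n)}_{k,d}(\cA_1,\dots,\cA_m)|
\le A_1\dotsm A_m\,d^{1/2}(d-1)^{k-1/2}s_n(q,d)^{k-1}.
\end{equation}
If $m\ge2$ and all the $\cA_i$ are contained in $\cX_d$, then
\begin{equation}\label{e.m12}
|M^{(n)}(\cA_1,\dots,\cA_m)|\le d\,s_n(q,d)(A_1A_2)^{1/2}A_3\dotsm A_m.
\end{equation}
\end{theorem}

\begin{theorem}\label{t.m2}
Under the hypotheses of Theorem~\ref{t.2}, for $n\ge1$ we have
\[
|M^{(n)}(\cA_1,\dots,\cA_m)|\le(3n\kappa^{26}\Delta)^{1/4}A_1\dotsm A_m.
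\]
\end{theorem}

\begin{theorem}\label{t.m3}
Assume GRH. For $n\ge1$ and $2\le d\le X^{1/2}$ we have
\[
\sum_{\substack{p\le X\\p\equiv1\ (\mathrm{mod}\ d)}}s_n(p,d)^4\ln p
\ll_n\frac{X}{\varphi(d)d^{1/2}}+X^{1/2}\ln^2X.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t.m1}]
For $\lambda\in\Xbar$, put
$S_{n,\lambda}(a)=\sum_{\rho\in\Xbar_d}u(\lambda\rho)^n\rho(a)$. Fourier
inversion gives
\begin{equation}\label{e.inv}
\overline{u(\lambda\rho)}^{\,n}
=\frac1d\sum_{a\in Q_d}\overline{S_{n,\lambda}(a)}\rho(a)
\qquad(\rho\in\Xbar_d).
\end{equation}
Fix $\chi_i\in\cA_i$ and let $\lambda=\chi_1\dotsm\chi_m$. By \eqref{e.ju} and
\eqref{e.inv}, the sum over the last $k$ characters has absolute value
\[
\Bigl|\sum_{\rho_1,\dots,\rho_k\in\Xbar_d}u(\rho_1)^n\dotsm u(\rho_k)^n\,
\overline{u(\lambda\rho_1\dotsm\rho_k)}^{\,n}\Bigr|
=\frac1d\Bigl|\sum_{a\in Q_d}S_n(a)^k\,\overline{S_{n,\lambda}(a)}\Bigr|.
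\]
Bound $k-1$ of the factors $S_n(a)$ by $(d-1)s_n(q,d)$. The mean squares of
$S_n$ and $S_{n,\lambda}$ on $Q_d$ are at most $d-1$ and $d$. Now
Cauchy--Schwarz gives \eqref{e.m11}.

For \eqref{e.m12}, use \eqref{e.inv} with $\lambda=\bone$ to write
\[
M^{(n)}(\cA_1,\dots,\cA_m)=\frac1d\sum_{a\in Q_d}\overline{S_n(a)}
\prod_{i=1}^m\sum_{\chi\in\cA_i}u(\chi)^n\chi(a).
\]
The $i$-th inner sum is at most $A_i$ in absolute value and has mean square
$A_i$. Apply Cauchy--Schwarz to the first two of these sums.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.m2}]
Fix $\chi_3,\dots,\chi_m$, let $\lambda$ be their product, and put
$f(\xi)=\overline{u(\lambda\xi)}^{\,n}$. Let $w_i$ and $W_i$ be the functions
attached to $\cA_i$ by Lemma~\ref{l.maj}. Consider the matrix
\[
T=\bigl(w_1(\chi)^{1/2}f(\chi\eta)\,w_2(\eta)^{1/2}\bigr)_{\chi,\eta\in\Xbar}.
\]
By \eqref{e.ju}, the sum over $\chi_1$ and $\chi_2$ is at most
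$(A_1A_2)^{1/2}\|T\|$ in absolute value, where $\|T\|$ is the operator norm.
So it is enough to prove that
\begin{equation}\label{e.T}
\|T\|^4\le3n\kappa^{26}\Delta A_1^2A_2^2.
\end{equation}
Put $f_{\alpha,\beta}(\xi)=f(\xi)f(\xi\alpha\beta)
\overline{f(\xi\alpha)f(\xi\beta)}$. Then
\[
\|T\|^4\le\operatorname{tr}\bigl((TT^*)^2\bigr)
=\sum_{\alpha,\beta\in\Xbar}Y(\alpha,\beta),\qquad
Y(\alpha,\beta)=\sum_{\xi\in\Xbar}(w_{1,\alpha}*w_{2,\beta})(\xi)
f_{\alpha,\beta}(\xi).
\]
The terms with $\alpha=\bone$ or $\beta=\bone$ contribute at most
$\kappa^3(A_1A_2^2+A_1^2A_2)$.

Let $\alpha,\beta\ne\bone$. We expand the convolution in its Fourier series
and apply the third case of Lemma~\ref{l.Katz}. With Lemma~\ref{l.maj} and
Parseval's identity, this gives
\[
\begin{split}
|Y(\alpha,\beta)|
&\le3nq^{1/2}(q-1)\sum_a|\widehat{w_{1,\alpha}}(a)\,\widehat{w_{2,\beta}}(a)|
\le3nq^{1/2}(q-1)\sum_a\widehat{W_1^2}(a)\widehat{W_2^2}(a)\\
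&=3nq^{1/2}\sum_{\chi}W_1(\chi)^2W_2(\chi)^2\le3nq^{1/2}\kappa^4\#\cC,
\end{split}
\]
where $\cC=\cA_1^2\cA_1^{-2}\cap\cA_2^2\cA_2^{-2}$.

To bound $\#\cC$, choose for each $\xi\in\cA_1\cA_2$ one factorization
$\xi=\xi_1\xi_2$ with $\xi_i\in\cA_i$. The map
$(\xi,\gamma)\mapsto(\xi_1\gamma,\xi_2\gamma^{-1})$ is an injection of
$\cA_1\cA_2\times\cC$ into $\cA_1^3\cA_1^{-2}\times\cA_2^3\cA_2^{-2}$. By
\eqref{e.PR},
\[\#\cC\le\kappa^{10}A_1A_2/\#(\cA_1\cA_2).\]
Finally, $Y(\alpha,\beta)=0$ unless $\alpha\in\cA_1^3\cA_1^{-3}$ and
$\beta\in\cA_2^3\cA_2^{-3}$. By \eqref{e.PR} there are at most
$\kappa^{12}A_1A_2$ such pairs. Adding up the contributions, we obtain
\eqref{e.T}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.m3}]
Let $L=\Q(e^{2\pi i/d})$, and let $\sigma_t$ be the automorphism of $L$ that
raises the $d$-th roots of unity to the $t$-th power. For a prime ideal
$\mathfrak p\nmid d$ of $L$, let $\chi_{\mathfrak p}$ be the $d$-th power
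residue symbol. For $\bb\in\cB$, put
\[
\Psi_\bb(\mathfrak p)=
\frac{G(\chi_{\mathfrak p}^{b_1})G(\chi_{\mathfrak p}^{b_2})}
{G(\chi_{\mathfrak p}^{b_3})G(\chi_{\mathfrak p}^{b_4})}.
\]
This number has modulus one and does not depend on the additive character. If
$p\equiv1\pmod d$, then each of the $\varphi(d)$ primes $\mathfrak p\mid p$
satisfies
\begin{equation}\label{e.four}
(d-1)^4s_n(p,d)^4\le\sum_{a\in Q_d}|S_n(a)|^4
=d\sum_{\bb\in\cB}\Psi_\bb(\mathfrak p)^n.
\end{equation}

Suppose that $\tau_\bb\ne0$. Then $b_1+b_2\ne0$, so $\Psi_\bb$ is a quotient
of two Jacobi sums. By Weil's theorem \cite{Weil}, it is a Hecke character of
$L$ with conductor dividing $d^2$ and infinity type
$\sum_t\tau_\bb(t)\sigma_{-t}^{-1}$. As $\tau_\bb$ is odd and nonzero,
$\Psi_\bb^n$ is a unitary character which is not a power of the norm. The
associated primitive $L$-function is therefore entire. It has degree
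$\varphi(d)$, and the logarithm of its analytic conductor is
$O(\varphi(d)\ln(dn))$.

Under GRH, the prime number theorem \cite[Theorem 5.15]{IK} for an entire
$L$-function of degree $r$ and analytic conductor $\mathfrak q$ has error term
$O(X^{1/2}\ln X\ln(X^r\mathfrak q))$. Higher prime powers, primes of degree
greater than one, and primes dividing $d$ all lie over rational primes at most
$X^{1/2}$. Together they contribute $O(\varphi(d)X^{1/2})$. Hence
\[
\frac1{\varphi(d)}\sum_{\substack{p\le X\\p\equiv1\ (\mathrm{mod}\ d)}}
\ \sum_{\mathfrak p\mid p}\Psi_\bb(\mathfrak p)^n\ln p\ll_nX^{1/2}\ln^2X.
\]
If $\tau_\bb=0$, the same expression is $O(X/\varphi(d))$ by the
Brun--Titchmarsh inequality. We have $\#\cB\le d^3$, so the theorem follows
from \eqref{e.four} and Lemma~\ref{l.type}.
\end{proof}

\section{Bounds for the discrepancy}\label{s.4}
As in \cite{LZZ}, we use the Erd\H os--Tur\'an inequality with the constant of
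Rivat and Tenenbaum \cite[Corollaire 1.3]{RT}.

\begin{lemma}\label{l.ET}
For every integer $K\ge0$, the discrepancy of $N\ge1$ points $z_1,\dots,z_N$
on the unit circle is at most
\[
\frac1{K+1}+0.653\sum_{n=1}^K\frac1{nN}\Bigl|\sum_{i=1}^Nz_i^n\Bigr|.
\]
\end{lemma}

Below, $N$ denotes the cardinality of the multiset under consideration.

\begin{proof}[Proof of Theorem \ref{t.1}]
We may assume $h\ge2$. Then $d$ is not prime, so $d\ge4$. Also
$N\ge A_1\dotsm A_m(d-1)^{k-1}(d-2)$.

Let $1\le n<h$. The group generated by the $\ell^\ell$ is cyclic of order $h$,
so it is not killed by $n$. Thus Lemma~\ref{l.HD} applies to some prime
$\ell\le y$. Since $(\ell+\sqrt\ell)^2\le3y^2$, we get
$s_n(q,d)\le\exp(-1/(3y^2))$. Put $x=(k-1)/(3y^2)$. By \eqref{e.m11},
\[
\frac1N|M^{(n)}_{k,d}(\cA_1,\dots,\cA_m)|
\le\frac{\sqrt{d(d-1)}}{d-2}\,e^{-x}\le2e^{-x}.
\]
Apply Lemma~\ref{l.ET} with $K=\min(h,\lceil e^x\rceil)-1$. Then
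$\sum_{n\le K}1/n\le1+x$, so the discrepancy is at most
\[
\frac1h+\bigl(1+1.306(1+x)\bigr)e^{-x}\le\frac1h+3.5\,e^{-3x/4}
\le\frac1h+3.5\,e^{1/16}\exp\Bigl(-\frac k{4y^2}\Bigr).
\]
Since $3.5\,e^{1/16}<4$, this proves \eqref{e.1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.2}]
We may assume $\kappa^{26}\Delta<1$. Then $A_1\ge2$, and
$N\ge\frac12A_1\dotsm A_m$. By Lemma~\ref{l.ET} and Theorem~\ref{t.m2}, the
discrepancy is $O(K^{-1}+(K\kappa^{26}\Delta)^{1/4})$ for every $K\ge1$. The
choice $K=\lfloor(\kappa^{26}\Delta)^{-1/5}\rfloor$ gives \eqref{e.2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.3}]
We may assume $\epsilon<1$, and we take $d_0\ge2/\epsilon$. Then
$A_1\ge\epsilon d\ge2$, and \eqref{e.m12} gives
\[N^{-1}|M^{(n)}(\cA_1,\dots,\cA_m)|\le2\epsilon^{-1/2}s_n(p,d).\]
By Lemma~\ref{l.ET}, there are $K$ and $\delta>0$, depending only on
$\epsilon$, such that the discrepancy is at most $\epsilon$ whenever
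$s_n(p,d)\le\delta$ for all $n\le K$. Call a divisor $d\ge d_0$ of $p-1$
\emph{bad} if this condition fails. We count the primes $p\le X$ that have a
bad divisor, using three ranges as in Hooley's work on Artin's conjecture
\cite{Hooley}. Put $Y=X^{1/2}(\ln X)^{-4}$ and $Z=X^{1/2}\ln X$.

If $d>Z$, then Lemma~\ref{l.Katz} gives $s_n(p,d)\le6n/\ln X$. So no such $d$
is bad when $X$ is large.

Write $Z=Y^{1+v}$, so that $v\to0$ as $X\to\infty$. By Ford
\cite[Theorems 1 and 6]{Ford}, the number of primes $p\le X$ for which $p-1$
has any divisor in $(Y,Z]$ is $O(v^cX/\ln X)$, with an absolute $c>0$. This is
$o(X/\ln X)$.

For the remaining range, sum Theorem~\ref{t.m3} over $d_0\le d\le Y$ and
$n\le K$. The number of primes in $(X^{1/2},X]$ with a bad divisor $d\le Y$ is
then
\[
\ll_\epsilon\frac1{\ln X}\Bigl(\sum_{d\ge d_0}\frac{X}{\varphi(d)d^{1/2}}
+YX^{1/2}\ln^2X\Bigr)\ll\bigl(d_0^{-1/3}+(\ln X)^{-2}\bigr)\frac X{\ln X}.
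\]
So the primes with a bad divisor have upper density
$O_\epsilon(d_0^{-1/3})$. This is at most $\epsilon$ for large $d_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.1}]
We use a counting argument that goes back to Matthews \cite{Matthews}. Put
$T=X^{r/(r+1)-\epsilon}$. For $p\notin\{\ell_1,\dots,\ell_r\}$, let
$\Gamma_p\subseteq\F_p^\times$ be the group generated by the
$\ell_i^{\ell_i}$. Suppose that $\#\Gamma_p\le T$. By the pigeonhole
principle, $p$ divides the numerator of $\prod_i\ell_i^{\ell_iv_i}-1$ for some
nonzero $v\in\Z^r$ with all $|v_i|\le T^{1/r}$. There are $O(T)$ such vectors.
Each numerator is nonzero and has $O(T^{1/r})$ prime factors, with constants
depending on the $\ell_i$. So this case accounts for
$O(T^{1+1/r})=O(X^{1-\epsilon})$ primes.

For the other primes $p\le X$, the image of $\Gamma_p$ in $Q_d$ has order at
least $Td/(p-1)$. Hence $h\ge d\,p^{-1/(r+1)-\epsilon}$, and
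Theorem~\ref{t.1} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.2}]
We may assume $\epsilon<1$. Choose $r$ with $1/(r+1)\le\epsilon/3$, and fix
$y$. Apply Corollary~\ref{c.1} with $d=p-1$ and with $\epsilon/3$ in place of
$\epsilon$, to each set of $r$ primes not exceeding $y$. Outside a set of
density zero, every $p$ such that $p-1$ has at least $r$ distinct prime
factors up to $y$ satisfies
\[
D_k\le\frac{p^{2\epsilon/3}}{p-1}
+4\exp\Bigl(-\frac{(\ln p)^{1+\epsilon}}{4y^2}\Bigr)\le p^{-1+\epsilon}
\]
for all $k\ge(\ln p)^{1+\epsilon}$. By Dirichlet's theorem, the conditions
$\ell\mid p-1$ for primes $\ell\le y$ are independent and have densities
$1/(\ell-1)$. Since $\sum_\ell1/\ell$ diverges, the density of the primes
satisfying fewer than $r$ of them tends to $0$ as $y\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.3}]
Let $d_2\le d_1$ and $\eta=q^{1/2}/\operatorname{lcm}(d_1,d_2)$. We may assume
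$\eta<1$ and $d_1\ge3$. Theorem~\ref{t.2} applies with $\kappa=2$, and
\[
\#(\cX_{d_1}\cX_{d_2})\ge\frac{(d_1-1)(d_2-1)}{\gcd(d_1,d_2)}
\ge\tfrac14\operatorname{lcm}(d_1,d_2).
\]
If $d_2\ge\eta^{-5/7}$, then $\Delta\ll\eta^{5/7}$ and we are done. Otherwise
$q^{1/2}/d_1\le d_2\eta\le\eta^{2/7}$. For each $\chi_2$, we apply the second
case of Lemma~\ref{l.Katz} to the sum over $\chi_1$. This gives
$M^{(n)}(\cX_{d_1},\cX_{d_2})\ll n\eta^{2/7}N$. We conclude by
Lemma~\ref{l.ET} with $K=\lfloor\eta^{-1/7}\rfloor$.
\end{proof}

\begin{remark}\label{r.lower}
The term $1/h$ in \eqref{e.1} cannot be improved by more than a constant
factor, however large $k$ is. Take $y=2$ and fix $k\ge2$, an even $d\ge4$, and
a divisor $d'$ of $d$. We claim that a set of primes of positive density
satisfies
\[d'/4\le h\le d',\qquad D_{k,d}\ge\frac1{3d'}\ge\frac1{12h}.\]

Let $L$ and $\chi_{\mathfrak p}$ be as in the proof of Theorem~\ref{t.m3}. By
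\cite{Weil}, the squares
$j(\chi_{\mathfrak p}^{b_1},\dots,\chi_{\mathfrak p}^{b_k})^2$ of the sums
occurring in $D_{k,d}$ are algebraic Hecke characters of weight $0$ with
values in $L$. So is $\nu(\mathfrak p)=\chi_{\mathfrak p}(4)$. The order of
$\nu$ is $[L(2^{2/d}):L]$. This is at least $d/4$, because every abelian
subfield of $\Q(2^{2/d})$ lies in $\Q(\sqrt2)$.

Let $\Lambda$ be the group generated by these finitely many characters. Its
torsion subgroup is killed by $d$, since $L$ contains exactly $d$ roots of
unity. Choose a character $x$ of $\Lambda$ that is injective on
$\langle\nu\rangle$ and trivial on a complement of the torsion subgroup. Then
$x'=x^{d/d'}$ takes values in the $d'$-th roots of unity, and the order of
$x'(\nu)$ lies between $d'/4$ and $d'$.

By Hecke's theorem \cite[Chapter XV]{Lang}, the evaluations at primes
$\mathfrak p$ of degree one are equidistributed in the compact dual of
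$\Lambda$. Consider the primes whose evaluation is close enough to $x'$. For
them $h$ is the order of $x'(\nu)$, and all the normalized Jacobi sums are
close to $2d'$-th roots of unity. They therefore miss an arc of length
$1/(3d')$, which proves the claim.

The case $d'=1$, $k=2$ also shows that the set of primes in
Theorem~\ref{t.3} cannot have density one when $\epsilon<\frac13$.
\end{remark}

\end{document}
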